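# D-particles in six and ten dimensions: large-N free energy and condensation of eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazakov, Kostov and Nekrasov reduced the regularized supersymmetric matrix integrals in $d=4,6,10$ to integrals over $N$ eigenvalues, and solved the case $d=4$. We prove a formula for the leading large-$N$ free energy in $d=6$ and $d=10$ which holds uniformly from strong 't Hooft coupling to the thermodynamic regime. It contains a term which the planar saddle point misses. Both models undergo Bose–Einstein condensation of the eigenvalues. For $d=6$ we find the equation of state in closed form, and the transition is of third order. For $d=10$ the singularity is governed by the first zero of the Airy function, and the transition is of seventh order.

## 1. Introduction

Nearby D-particles are described at low energies by dimensionally reduced super-Yang–Mills theory. In zero dimensions, localization [2] turns the correlators of a light-like coordinate into averages in a one-dimensional gas of eigenvalues. Kazakov, Kostov and Nekrasov [1] wrote down this gas, with an arbitrary potential, for $d=4,6,10$. For $d=4$ they identified the grand partition function with a Fredholm determinant and a KP tau-function. Following Hoppe [3], they also solved the model with potential $\lambda x^2$ at large $N$, and found a free energy of order $N^{5/3}\lambda^{1/3}$ at strong coupling. They left $d=6$ and $d=10$ open.

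Most later work concerns a fixed 't Hooft coupling $g^2=N/\lambda$. There one has general results on the $1/N$ expansion [4] and on the planar solution at large $g$ [5]. The $d=10$ gas reappeared as the trivial sector of the polarized IKKT model, whose continuum saddle points are studied in [7,8,9]. The dilute limit $\lambda N^2\to0$, where the interaction can be dropped, is treated in [7,8]. The region $\lambda N^2\sim1$ was explored numerically in [8].

Here we treat $d=6,10$ in the whole range $N^{-2}\lesssim\lambda\ll N$. This includes fixed $\lambda$, the M-theory limit in the language of [6]. The free energy is the sum of two contributions. One comes from a dense droplet, which is the planar saddle point. The other comes from a cloud of width $\lambda^{-1/2}$, which can hold only $\nu_c\lambda^{-1/2}$ eigenvalues. To our knowledge the uniform formula, the condensation and the $d=10$ critical behaviour are new.

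Several ingredients are known:

- The droplet profiles $(a^2-x^2)^2$ and $(a^2-x^2)^{3/2}$ appear in [7] and, for a related integral, in [10].
- A dilogarithm appears in the $d=6$ gas in the limit $\epsilon_2\to0$ [11].
- Murthy [12] combined Gaussian averaging with the Borodin–Okounkov formula for unitary integrals.
- The evaluation (4.6) is a special case of a formula of He and Wheeler [14].

Section 2 defines the integrals and states the results. Section 3 gives a determinant representation, and Section 4 uses it to find the equation of state. Section 5 takes the large-$N$ limit. Two appendices contain auxiliary estimates.

We write $x_\pm=\max(\pm x,0)$. The letters $c,C$ denote positive constants which may change from line to line.

## 2. Supersymmetric matrix integrals

### 2.1. The eigenvalue gas

Let $r=1,2,3$ for $d=4,6,10$, and fix regulators $\epsilon_1,\dots,\epsilon_r>0$. For $A\subset\{1,\dots,r\}$ put $\epsilon_A=\sum_{\alpha\in A}\epsilon_\alpha$. Define

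$$\Pi=\prod_\alpha\epsilon_\alpha,\qquad \kappa=\prod_{A\ne\emptyset}\epsilon_A^{(-1)^{|A|}},\qquad m(k)=\prod_\alpha(1-e^{-\epsilon_\alpha k}),$$

$$K(x)=-\sum_A(-1)^{|A|}\log(x^2+\epsilon_A^2)=2\int_0^\infty\frac{m(k)}{k}\cos kx\,dk. \tag{2.1}$$

The integrals of [1], with the eigenvalues restricted to $I\subset\mathbb R$, are

$$Z_N[V;I]=\frac1{N!}\int_{I^N}w(x)\,e^{-\sum_iV(x_i)}\,d^Nx,\qquad w(x)=\Big(\frac{\kappa}{2\pi}\Big)^N\prod_{i<j}e^{-K(x_i-x_j)}. \tag{2.2}$$

For $d=10$ we have dropped the sign $(-1)^N$. We omit $I$ when $I=\mathbb R$.

From now on $r=2$ or $3$. Then $\int K=0$, whereas $\int K>0$ for $d=4$. At large $x$,

$$K\sim-2\Pi/x^2\quad(r=2),\qquad K\sim-6\Pi(\epsilon_1+\epsilon_2+\epsilon_3)/x^4\quad(r=3).$$

Hence there is an $R$ such that

$$K(x)\le0\ \text{ for }|x|\ge R,\qquad -K(x)\le\frac{C}{1+x^2}\ \text{ for all }x. \tag{2.3}$$

In particular, for sets $I_c$ at mutual distances at least $R$,

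$$Z_N\Big[V;\bigcup_cI_c\Big]\ge\sum_{\sum N_c=N}\ \prod_cZ_{N_c}[V;I_c]. \tag{2.4}$$

### 2.2. The results

The cloud is described by the pressure of the homogeneous gas,

$$P(\mu)=\lim_{\ell\to\infty}\frac1\ell\log\Xi(\mu,\ell),\qquad \Xi(\mu,\ell)=\sum_{N\ge0}e^{\mu N}Z_N[0;[0,\ell]].$$

**Theorem 1.** *The pressure exists and is continuous for $\mu\le0$, and*

$$P(0)=p_0:=\frac{\pi}{12}\sum_\alpha\frac1{\epsilon_\alpha}.$$

*For $d=6$, where $\kappa=\epsilon_1^{-1}+\epsilon_2^{-1}$,*

$$P(\mu)=\frac{\kappa}{2\pi}\,\mathrm{Li}_2(e^\mu). \tag{2.5}$$

*For $d=10$, with $-\omega=-2.338\ldots$ the first zero of the Airy function,*

$$p_0-P(\mu)\sim\omega\Big(\frac{\mu^2}{4\pi\Pi}\Big)^{1/3}\qquad(\mu\uparrow0). \tag{2.6}$$

We consider potentials $V(x)=U(x/L)$ with $L=\lambda^{-1/2}$. Call $U$ *admissible* if $U\in C^2$, $U(0)=0$ and $yU'(y)\ge cy^2$. The potential $\lambda x^2$ corresponds to $U=y^2$. Put

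$$G(\mu)=\int_{\mathbb R}P(\mu-U(y))\,dy,\qquad \nu_c=G'(0^-),\qquad \Phi(\nu)=\min_{\mu\le0}\,[G(\mu)-\mu\nu], \tag{2.7}$$

and let $\mu_\nu$ be the minimizer. We shall see that $\nu_c$ is finite. For $\nu_c\le\nu\le\infty$ we then have $\mu_\nu=0$ and $\Phi(\nu)=G(0)$.

The droplet has density and energy

$$\rho(x)=\frac{\lambda\,(a^2-x^2)_+^{(r+1)/2}}{\pi\Pi\,(r+1)!},\qquad E=\frac{r+2}{r(r+4)}\,N\lambda a^2, \tag{2.8}$$

where $a$ is fixed by $\int\rho=N$. Explicitly,

$$d=6:\qquad a^4=\frac{16\Pi N}{\lambda},\qquad E=\frac43\,\Pi^{1/2}N^{3/2}\lambda^{1/2},$$

$$d=10:\qquad a^5=\frac{45\pi\Pi N}{2\lambda},\qquad E=\frac5{21}\Big(\frac{45\pi\Pi}{2}\Big)^{2/5}N^{7/5}\lambda^{3/5}.$$

**Theorem 2.** *Let $V=\lambda x^2$. Let $N\to\infty$, with $\lambda$ depending on $N$ in any way such that $\lambda/N\to0$ and $\liminf\lambda N^2>0$. Then*

$$\log Z_N=L\,\Phi(N/L)-E+o(L+E), \tag{2.9}$$

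$$\lambda\Big\langle\sum_ix_i^2\Big\rangle=\frac L2\,G(\mu_{N/L})+\frac r{r+2}\,E+o(L+E). \tag{2.10}$$

**Theorem 3.** *Let $U$ be admissible. Then $0<\nu_c<\infty$. If $N\to\infty$ and $N/L\to\nu\in(0,\infty)$, then $L^{-1}\log Z_N\to\Phi(\nu)$ and, weakly in probability,*

$$\frac1L\sum_i\delta_{x_i/L}\ \longrightarrow\ P'(\mu_\nu-U(y))\,dy+(\nu-\nu_c)_+\,\delta_0. \tag{2.11}$$

*For $U=y^2$ and $\nu\uparrow\nu_c$,*

$$\Phi(\nu_c)-\Phi(\nu)\sim\frac{(\nu_c-\nu)^3}{3\kappa^2}\quad(d=6),\qquad \Phi(\nu_c)-\Phi(\nu)\sim\frac{(\nu_c-\nu)^7}{7\gamma^6}\quad(d=10), \tag{2.12}$$

*where $\gamma=4\sqrt\pi\,\omega\,(4\pi\Pi)^{-1/3}\,\Gamma(5/6)/\Gamma(1/3)$.*

*Remark.* For $r=1$ and $\epsilon_1=1$, the density (2.8) has second moment $a^2/5=(12\pi)^{2/3}g^{4/3}/20$ per eigenvalue. This is the strong coupling value found in [1].

## 3. Determinant representation

The Cauchy identity used in [1] is special to $d=4$. In this section we put the gas on a circle, where its partition function becomes an average of Fredholm determinants with a positive weight.

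### 3.1. The periodic gas

Let $k_j=2\pi j/\ell$ and $m_j=m(k_j)$. Write the eigenvalues of a unitary matrix $\mathsf U$ as $z_i=e^{2\pi ix_i/\ell}$. For a smooth real $\ell$-periodic function $W$, define

$$Z_N^\circ[W]=\int_{U(N)}d\mathsf U\ \exp\Big(\sum_{j\ge1}\frac{1-m_j}{j}\,|\mathrm{Tr}\,\mathsf U^j|^2+\sum_iW(x_i)\Big),\qquad Z_N^\circ=Z_N^\circ[0]. \tag{3.1}$$

The exponential of the first sum equals

$$\prod_{A\neq\emptyset}\ \prod_{i,j}\big(1-e^{-2\pi\epsilon_A/\ell}z_i/z_j\big)^{(-1)^{|A|}}.$$

Apply Weyl's integration formula and the product formula for the sine. The elementary prefactors cancel, since $\sum_A(-1)^{|A|}=\sum_A(-1)^{|A|}\epsilon_A=0$. We find that (3.1) has the form (2.2), with $I=[0,\ell)$, $V=-W$, and $w$ replaced by

$$w_\ell(x)=w(x)\exp\Big(-\sum_{n\ge1}\sum_{i,j}K(x_i-x_j+n\ell)\Big). \tag{3.2}$$

By (2.3), $w\le w_\ell$ when all the points lie in an interval $I$ of length $\ell-R$. For such an interval,

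$$Z_N[V;I]\le Z_N^\circ[W]\qquad\text{whenever }-V\le W\text{ on }I. \tag{3.3}$$

### 3.2. Averaged Fredholm determinants

Let $\varphi(x)=\sum_j\varphi_je^{ik_jx}$ be smooth and real. Then $D_N(\varphi)=\int d\mathsf U\,e^{\sum_i\varphi(x_i)}$ is a Toeplitz determinant. The Geronimo–Case–Borodin–Okounkov formula [13] states that

$$D_N(\varphi)=\exp\Big(N\varphi_0+\sum_{j\ge1}j|\varphi_j|^2\Big)\det(1-H_NH_N^*). \tag{3.4}$$

Here $H_N=(u_{N+i+j+1})_{i,j\ge0}$, and the $u_n$ are the Laurent coefficients of

$$u(z)=\exp\sum_{j\ge1}(\bar\varphi_jz^{-j}-\varphi_jz^j).$$

Since $|u|=1$ on the unit circle, $\|H_N\|\le1$ and the Fredholm determinant lies in $[0,1]$.

As $0<m_j<1$, we have $Z_N^\circ[W]=\mathbb E_0D_N(\varphi+W)$. Under $\mathbb E_0$, $\varphi_0=0$ and the $\varphi_j$, $j\ge1$, are independent centred complex Gaussians with $\mathbb E_0|\varphi_j|^2=(1-m_j)/j$. A Gaussian integration gives

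$$\mathbb E_0\,e^{j|\varphi_j+W_j|^2}=m_j^{-1}e^{j|W_j|^2/m_j}.$$

The function $-\log m(k)$ is decreasing, with integral $2\pi p_0$. So $\prod_jm_j^{-1}$ is at most $e^{p_0\ell}$, and it equals $e^{p_0\ell+o(\ell)}$. For $W$ of zero mean we obtain a bound which is uniform in $N$:

$$\log Z_N^\circ[W]\le p_0\ell+\sum_{j\ge1}\frac{j|W_j|^2}{m_j}. \tag{3.5}$$

For $W=0$ we absorb the exponential in (3.4) into the Gaussian measure. This gives the exact formula

$$Z_N^\circ=\prod_{j\ge1}m_j^{-1}\cdot\mathbb E\det(1-H_NH_N^*),\qquad \mathbb E|\varphi_j|^2=\frac{1-m_j}{j\,m_j}. \tag{3.6}$$

## 4. The grand partition function

In this section we prove Theorem 1.

### 4.1. Existence of the pressure

We need two elementary estimates, proved in Appendix A.

**Lemma A.** *Take $N$ real points, mark $M$ of them, and take $h\ge2$ consecutive integers. One of these integers, $b$, satisfies*

$$\sum\frac1{1+(x_i-x_j)^2}\le CNM\Big(\frac{\log h}{h}\Big)^2,$$

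*where the sum runs over the pairs $x_i<b\le x_j$ which contain a marked point.*

**Lemma B.** *Let $I$ be a union of cells $[n,n+1)$, $n\in\mathbb Z$, and let $y_n$ be the supremum of $e^{-V}$ on the $n$-th cell. If all the $y_n$ are below a certain positive constant, then $\sum_NZ_N[V;I]\le\exp(C\sum_ny_n)$.*

By (3.3) and (3.5), $Z_N[0;[0,\ell]]\le e^{p_0(\ell+R)}$ for all $N$. By (2.4), $\log\Xi(\mu,\ell)$ is a superadditive function of $\ell+R$. Fekete's lemma shows that $P(\mu)$ exists for $\mu<0$, and that

$$0<P(\mu)\le p_0,\qquad \Xi(\mu,\ell)\le e^{P(\mu)(\ell+R)}. \tag{4.1}$$

Letting $\mu\uparrow0$ extends this to $\mu=0$, with $P(0)=P(0^-)$. The function $P$ is convex and nondecreasing, and Lemma B gives

$$P(\mu)\le Ce^\mu. \tag{4.2}$$

Next we compare with the circle, taking $\ell$ to be an integer. Given a configuration on the circle, apply Lemma A to its $3N$ lifts in $[-\ell,2\ell)$, all marked, and to the integers in $[0,\ell)$. Represent the configuration in $[b,b+\ell)$. The term $n=1$ in the exponent of (3.2) is then at most $C(N\log\ell/\ell)^2$, and the other terms add up to at most $CN^2/\ell^2$. Summing over $b$,

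$$Z_N[0;[0,\ell-R]]\le Z_N^\circ\le\ell\,e^{C(N\log\ell/\ell)^2}Z_N[0;[0,\ell]]. \tag{4.3}$$

For $\mu<0$, (3.5) shows that

$$\sum_{N>p_0\ell/|\mu|}e^{\mu N}Z_N^\circ\le\frac1{1-e^\mu}. \tag{4.4}$$

Only $N=O(\ell)$ matters, and therefore

$$P(\mu)=\lim_{\ell\to\infty}\frac1\ell\log\sum_Ne^{\mu N}Z_N^\circ\qquad(\mu<0). \tag{4.5}$$

### 4.2. Theory with eight supercharges

Put $q_\alpha=e^{-2\pi\epsilon_\alpha/\ell}$. Let $\mathsf P_\tau,\mathsf Q_\tau$ be the Hall–Littlewood polynomials with parameter $q_1$, labelled by partitions $\tau$ of length $l(\tau)\le N$. Their Cauchy identity and norm formula [14,15] read

$$\sum_\tau q_2^{|\tau|}\,\mathsf P_\tau(z)\mathsf Q_\tau(z^{-1})=\prod_{i,j}\frac{1-q_1q_2z_i/z_j}{1-q_2z_i/z_j},$$

$$\int d\mathsf U\,\frac{\mathsf P_\tau(z)\mathsf Q_\tau(z^{-1})}{\prod_{i,j}(1-q_1z_i/z_j)}=\frac1{(q_1;q_1)_{N-l(\tau)}}.$$

Insert them in (3.1) and group the partitions by length, as in [14]. The result is

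$$Z_N^\circ=\sum_{n=0}^N\frac{q_2^n}{(q_2;q_2)_n\,(q_1;q_1)_{N-n}}. \tag{4.6}$$

Euler's identity $\sum_nt^n/(q;q)_n=1/(t;q)_\infty$ now gives

$$\log\sum_Ne^{\mu N}Z_N^\circ=\sum_{n\ge1}\frac{e^{n\mu}}n\Big(\frac1{1-q_1^n}+\frac1{1-q_2^n}-1\Big)=\frac{\kappa\ell}{2\pi}\,\mathrm{Li}_2(e^\mu)+O(1).$$

This proves (2.5), and also $P(0)=p_0$ for $d=6$.

### 4.3. Theory with sixteen supercharges

Here we work with (3.6). The idea is that the local density of eigenvalues fluctuates like a Brownian motion, and the Fredholm determinant forces it to stay positive. The Airy zero then arises as it does for constrained Brownian motion [16].

A centred stationary Gaussian field on the circle is said to have *spectrum* $f$ if its constant mode vanishes and its $j$-th Fourier coefficient has variance $f(k_j)/\ell$. The field $Y$ with coefficients $Y_j=j\varphi_j/\ell$, $j\ge1$, has spectrum

$$f(k)=\frac{k\,(1-m(k))}{2\pi\,m(k)}=\frac{\sigma^2}{k^2}\,(1+O(k)),\qquad\sigma^2=\frac1{2\pi\Pi}.$$

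The field $B$ with spectrum $\sigma^2/k^2$ is a Brownian bridge with its mean removed. The Feynman–Kac formula gives

$$\int_{\mathbb R}dn\ \mathbb E\,e^{-\int_0^\ell v(n+B(x))dx}=\sqrt{2\pi\sigma^2\ell}\ \ \mathrm{Tr}\,\exp\Big[-\ell\Big(-\frac{\sigma^2}2\partial_n^2+v(n)\Big)\Big]. \tag{4.7}$$

Put $s=-\mu$. We always send $\ell\to\infty$ first and $s\to0$ afterwards.

*Upper bound on $P$.* If $\psi\ge0$, then $D_N(\varphi)\le D_N(\varphi+\psi)$. Applying (3.4) to both sides,

$$\det(1-H_NH_N^*)\le\exp\Big(\int_0^\ell(N/\ell+Y)\,\psi\,dx+\sum_{j\ge1}j|\psi_j|^2\Big).$$

Fix $T>1$. Let $\chi$ be the standard Gaussian density, and choose

$$\psi=Ts\ \chi*\mathbf 1_{\{N/\ell+\chi*Y<0\}}.$$

The integral equals $-Ts\int(N/\ell+\chi*Y)_-$. The sum is at most $T^2s^2\max_j je^{-k_j^2}\le T^2s^2\ell$.

Construct $B$ by rescaling the Fourier modes of $Y$, and write $\chi*Y=B+Q$. The spectrum of $Q$ is

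$$f_Q=\big(e^{-k^2/2}\sqrt f-\sigma/k\big)^2\le\frac C{1+k^2}.$$

Using $|Q|\le1+Q^2$, we get for small $t>0$

$$\mathbb E\,e^{t\int|Q|}\le e^{t\ell}\prod_{j\ge1}\big(1-2tf_Q(k_j)\big)^{-1}\le e^{Ct\ell}.$$

With $v(n)=s(n+Tn_-)$, and since $\int B=0$, our choice of $\psi$ gives

$$e^{-sN}\det(1-H_NH_N^*)\le\exp\Big(T^2s^2\ell+Ts\int|Q|-\int v(N/\ell+B)\Big).$$

Fix $p>1$. By Hölder's inequality, the expectation of the right side is at most

$$e^{O(s)\ell}\,\big[\mathbb E\,e^{-p\int v(N/\ell+B)}\big]^{1/p}.$$

The function $v$ is $Ts$-Lipschitz. Averaging over $n\in[N/\ell,(N+1)/\ell]$ therefore bounds the bracket by $\ell e^{pTs}$ times the integral (4.7) for the potential $pv$.

Let $\omega_T$ be the lowest eigenvalue of $-\partial_n^2+n+Tn_-$. By scaling, (3.6), (4.4) and (4.5),

$$p_0-P(-s)\ge p^{-1/3}\,\omega_T\,(\sigma^2s^2/2)^{1/3}-O(s). \tag{4.8}$$

As $T\to\infty$, $\omega_T$ increases to the lowest Dirichlet eigenvalue of $-\partial_n^2+n$ on the half-line, which is $\omega$.

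*Lower bound on $P$.* Put $\eta=\frac\pi2\min_\alpha\epsilon_\alpha$. Almost surely $u(z)$ is analytic for $|\log|z||<2\eta/\ell$. On the circle $|z|=e^{\eta/\ell}$ we have $|u|=e^{-\eta\tilde Y}$, where $\tilde Y$ has coefficients $\tilde Y_j=\eta^{-1}\sinh(\eta j/\ell)\,\varphi_j$.

Let $n_0=\eta^{-1}\log(1/s)$, and suppose that $N/\ell+\min\tilde Y\ge n_0$. Then $|z^{-N}u(z)|\le s$ on that circle. The matrix $H_N$ is the Hankel matrix of this function, multiplied on both sides by diagonal contractions. Hence $\|H_N\|\le s$. By Parseval's identity,

$$\mathrm{Tr}\,H_NH_N^*=\sum_{n\ge1}n|u_{N+n}|^2\le s^2\max_n ne^{-2\eta n/\ell}\le\frac{s^2\ell}{2\eta}.$$

For $s\le1/2$ the determinant is therefore at least $e^{-s^2\ell/\eta}$. For each $\varphi$, keep only the smallest such $N$:

$$\sum_Ne^{-sN}\,\mathbb E\det(1-H_NH_N^*)\ge e^{-s-sn_0\ell-s^2\ell/\eta}\ \mathbb E\,e^{s\ell\min\tilde Y}. \tag{4.9}$$

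The last expectation can only decrease when the spectrum is increased. To see this, let $\Psi(\zeta)=\mathbb E\,e^{s\ell\min(\tilde Y+\zeta)}$ for continuous periodic $\zeta$. This functional is log-concave by Prékopa's theorem [17], and it is invariant under rotations of $\zeta$. If $\zeta$ has zero mean, its rotations average to zero, so $\Psi(\zeta)\le\Psi(0)$. Now take for $\zeta$ an independent Gaussian field with the additional spectrum.

The spectrum of $\tilde Y$ is asymptotic to $\sigma^2/k^2$ at $k=0$ and decays exponentially at infinity. For every $\delta>0$ it is thus at most $(1+\delta)\sigma^2/k^2+C_\delta/(1+k^2)$. It follows that

$$\mathbb E\,e^{s\ell\min\tilde Y}\ge\mathbb E\,e^{s\ell\sqrt{1+\delta}\,\min B}\ \ \mathbb E\,e^{s\ell\min\Theta},$$

where $\Theta$ is a periodic Ornstein–Uhlenbeck process with its mean removed.

For the first factor, take $v(n)=s'n$ in (4.7), with a hard wall at $n=0$ and $s'=s\sqrt{1+\delta}$. The left side of (4.7) equals $(s'\ell)^{-1}\mathbb E\,e^{s'\ell\min B}$. So the first factor decays in $\ell$ at the rate $\omega(\sigma^2s'^2/2)^{1/3}$.

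For the second factor, consider the event that the Ornstein–Uhlenbeck process stays in $[-t,t]$. On this event $\min\Theta\ge-2t$. Its probability is the ratio of the harmonic oscillator traces with and without walls at $\pm t$. A truncated Gaussian trial function shows that the walls raise the ground state energy by $O(e^{-ct^2})$. With $t=\log(1/s)$, the second factor decays at a rate $O(s\log(1/s))$.

Inserting both rates in (4.9),

$$p_0-P(-s)\le(1+\delta)^{1/3}\,\omega\,(\sigma^2s^2/2)^{1/3}+O\big(s\log(1/s)\big). \tag{4.10}$$

The parameters $p,T,\delta$ are arbitrary, and $\sigma^2/2=1/(4\pi\Pi)$. So (4.8) and (4.10) prove (2.6) and $P(0)=p_0$. This completes the proof of Theorem 1.

## 5. The large-N limit

### 5.1. Preliminaries

Let $P'$ denote the right derivative. Theorem 1, (4.2) and convexity give

$$P'(\mu)\le C|\mu|^{-1/3}e^{\mu/2}. \tag{5.1}$$

Since $U\ge cy^2$, the integral $\nu_c=\int P'(-U)\,dy$ is finite.

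The level sets of $U$ are finite and $P'$ has at most countably many jumps. Hence $G'(\mu)=\int P'(\mu-U)\,dy$ is continuous. It is also strictly increasing. Otherwise $P'$ would be constant near $-\infty$, which contradicts $0<P\le Ce^\mu$. Thus $\mu_\nu$ is unique and continuous in $\nu$, with $G'(\mu_\nu)=\min(\nu,\nu_c)$ and $\Phi'(\nu)=-\mu_\nu$.

We prove the free energy statements of Theorems 2 and 3 together. Put $\Lambda=L+E$. From (2.8),

$$a^{r+2}\asymp NL^2\to\infty,\qquad E^{r+2}L^{2r}\asymp N^{r+4}.$$

Hence $\Lambda\ge cN^{7/11}$, and consequently

$$a=o(\Lambda),\qquad N\log^2\Lambda=o(\Lambda^2),\qquad\log^2N=o(\Lambda). \tag{5.2}$$

It suffices to treat subsequences along which $N/L\to\nu\in(0,\infty]$ and $L/\Lambda\to\beta\in[0,1]$. If $\nu<\infty$, then $a$ and $E$ are both $o(L)$, and we allow any admissible $U$. If $\nu=\infty$, we take $U=y^2$. We have to show that $\log Z_N=L\Phi(\nu)-E+o(\Lambda)$.

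We also need the potential created by the droplet,

$$W_*=2\pi\Pi\,|\partial|^{r-1}\rho,$$

where $|\partial|$ is the Fourier multiplier $|k|$. On $[-a,a]$ it equals $\lambda(a^2/r-x^2)$. Outside this interval it vanishes for $r=3$, and for $r=2$ it equals

$$\lambda\big(a^2/2-x^2+|x|\sqrt{x^2-a^2}\big).$$

The case $r=2$ follows because $(a^2-x^2)_+^{3/2}$ has the harmonic extension $-\mathrm{Im}\,[(z^2-a^2)^{3/2}-z^3+\frac32a^2z]$. In both cases, on the whole line,

$$W_*\ge\lambda(a^2/r-x^2),\qquad|W_*|\le\frac{C\lambda a^4}{a^2+x^2}. \tag{5.3}$$

Define

$$E_{\rm int}=\Pi\int_0^\infty k^{r-1}|\hat\rho(k)|^2dk=\frac12\int\rho\,W_*.$$

Since $\int x^2\rho=Na^2/(r+4)$, we have

$$E=E_{\rm int}+\lambda\int x^2\rho=\frac{N\lambda a^2}r-E_{\rm int}. \tag{5.4}$$

### 5.2. Lower bound

In Appendix B we show that for all $M\le N$

$$\log Z_M[\lambda x^2;[-a,a]]\ge-E-C\log^2N. \tag{5.5}$$

If $\beta=0$, this is already the required bound. If $\nu<\infty$, replacing $\lambda x^2$ by an admissible potential changes (5.5) by $O(N\lambda a^2)=o(L)$.

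Now let $\beta>0$, so that $L\to\infty$ and $a=o(L)$. Fill the region $|x|\ge a+R$ with intervals of length $\sqrt L$, separated by gaps of length $R$. Let $V_c$ be the maximum of $V$ on the $c$-th interval, and define $\tilde Z_M$ by

$$\sum_Me^{\mu M}\tilde Z_M=\prod_c\Xi(\mu-V_c,\sqrt L). \tag{5.6}$$

By (2.4) and (5.5), $\log Z_N\ge\log\tilde Z_M-E-o(\Lambda)$ for every $M\le N$.

The logarithm of (5.6), divided by $L$, tends to $G(\mu)$. This follows by dominated convergence, the domination being given by (4.1).

Take $\mu<\mu_\nu$. Since $G$ is differentiable at $\mu$, Chernoff's bound shows that the sum (5.6) is concentrated on $M=LG'(\mu)+o(L)$. These values are smaller than $N$, and one of them satisfies

$$\log\tilde Z_M\ge L\,[G(\mu)-\mu G'(\mu)]+o(L).$$

As $\mu\uparrow\mu_\nu$, the bracket tends to $\Phi(\nu)$. This proves the lower bound.

### 5.3. Upper bound

Fix a small $\delta>0$ and put $h=\lfloor\delta\Lambda\rfloor$. Mark the points with $|x_i|\ge h$, and let $M$ be their number. Each marked point has $V(x_i)\ge c\delta^2$.

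*Cutting the line.* Use Lemma A to choose one integer cut in each of the windows $\pm[nh,(n+1)h)$, $1\le n\le\delta^{-2}$. Every pair separated by a cut contains a marked point. By (2.3) and (5.2), the sum of $-K$ over all separated pairs is at most

$$C\delta^{-2}NM(\log h/h)^2\le\delta\sum_iV(x_i)$$

for large $N$.

The cuts divide the line into a central interval $I_0\subset[-2h,2h]$ and outer intervals $I_c$. There are only $e^{o(\Lambda)}$ choices of the cuts and of the number $N_0$ of points in $I_0$. With $V_\delta=(1-\delta)V$ and any real $\mu$, we obtain

$$e^{\mu N}Z_N\le e^{o(\Lambda)}\max_{\text{cuts},\,N_0}\ Z_{N_0}[V_\delta-\mu;I_0]\ \prod_{c\ne0}\ \sum_nZ_n[V_\delta-\mu;I_c]. \tag{5.7}$$

We choose

$$\mu=\mu_\nu\quad(\nu<\infty),\qquad\mu=(1-\delta)(1/r-2\delta)\,\lambda a^2\quad(\nu=\infty).$$

Since $a=o(h)$, in both cases $\mu-V_\delta\le\mu_\nu-(1-2\delta)V$ outside $I_0$.

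*Outer intervals.* The bounded ones have length at most $2h$, and $V$ is monotone on each half-line. By (4.1), their contribution to the logarithm of (5.7) is bounded by an upper Riemann sum, and hence by

$$L\int P\big(\mu_\nu-(1-2\delta)U(y)\big)\,dy+Ch.$$

The integral tends to $G(\mu_\nu)$ as $\delta\to0$.

On the two unbounded intervals we have $|x|\ge\Lambda/2\delta$ and $V\ge cx^2/\Lambda^2$. By Lemma B they contribute at most $C\Lambda e^{-c/\delta^2}$.

*Central interval.* We put it on a circle of length $\ell=5h$. If $\nu<\infty$, then (3.3) and (3.5) with $W=0$ bound its contribution by $5p_0h$. Letting $N\to\infty$ and then $\delta\to0$ gives

$$\limsup L^{-1}\log Z_N\le G(\mu_\nu)-\mu_\nu\nu=\Phi(\nu).$$

If $\nu=\infty$, convolve $W_*$ with a Gaussian of variance $\delta a^2$, and let $W$ be the $\ell$-periodization of the result. It has zero mean. The convolution lowers the first bound in (5.3) by $\delta\lambda a^2$, and the periodic images contribute $O(\lambda a^4/\ell^2)$ on $I_0$. Hence $\mu-V_\delta\le(1-\delta)W$ on $I_0$ for large $N$.

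Next, $\Pi k^r/m(k)\le\prod_\alpha(1+\epsilon_\alpha k)$, so

$$\sum_{j\ge1}\frac{j|W_j|^2}{m_j}\le\frac{2\pi}\ell\sum_{j\ge1}\Pi\,k_j^{r-1}|\hat\rho(k_j)|^2e^{-\delta a^2k_j^2}\prod_\alpha(1+\epsilon_\alpha k_j).$$

In the variable $ak$ this is a Riemann sum with mesh $2\pi a/\ell\to0$. Since $a\to\infty$, it is at most $(1+o(1))E_{\rm int}$. By (3.3) and (3.5), the central interval contributes at most $5p_0h+(1+o(1))E_{\rm int}$.

Letting $N\to\infty$ and then $\delta\to0$, and using (5.4),

$$\log Z_N\le LG(0)+E_{\rm int}-N\lambda a^2/r+o(\Lambda)=LG(0)-E+o(\Lambda).$$

This proves (2.9) and the free energy limit in Theorem 3.

### 5.4. Correlation functions and the transition

The functions $t\mapsto\Lambda^{-1}\log Z_N[t\lambda x^2]$ are convex. By (2.9) they converge to the differentiable function

$$\beta\,t^{-1/2}\Phi(\nu t^{1/2})-(1-\beta)\,t^{r/(r+2)}.$$

Their derivatives at $t=1$ therefore converge too. Since $\Phi-\nu\Phi'=G(\mu_\nu)$, this gives (2.10).

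To prove (2.11), let $F$ be smooth, zero near the origin, and constant near $\pm\infty$. Then $U+tF$ is admissible for small $|t|$, so

$$\frac1L\log\big\langle e^{-t\sum_iF(x_i/L)}\big\rangle\to\Phi_{U+tF}(\nu)-\Phi_U(\nu).$$

The limit is convex in $t$. It lies below $G_{U+tF}(\mu_\nu)-G_U(\mu_\nu)$ and touches it at $t=0$. The latter function is differentiable at $t=0$, so the limit is too, with the same derivative. Chernoff's bound now gives

$$\frac1L\sum_iF(x_i/L)\to\int F(y)\,P'(\mu_\nu-U(y))\,dy$$

in probability. These $F$ and the constants span a dense subspace of $C([-\infty,\infty])$. The total mass tends to $\nu$, so the missing mass $(\nu-\nu_c)_+$ sits at the origin.

Finally let $U=y^2$. For $d=6$, (2.5) gives

$$G(\mu)=\frac\kappa{2\sqrt\pi}\,\mathrm{Li}_{5/2}(e^\mu),\qquad\nu_c=\frac{\kappa\,\zeta(3/2)}{2\sqrt\pi},\qquad\nu_c-G'(-s)\sim\kappa\,s^{1/2}. \tag{5.8}$$

For $d=10$, convexity allows us to differentiate (2.6), so that $P'(-s)\sim\frac23\omega(4\pi\Pi s)^{-1/3}$. Moreover

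$$\nu_c-G'(-s)=\sqrt s\int_0^\infty P'(-st)\Big[t^{-1/2}-\mathbf 1_{t>1}\,(t-1)^{-1/2}\Big]dt.$$

Dominated convergence applies by (5.1). The integral of the bracket against $t^{-1/3}$ is $6\sqrt\pi\,\Gamma(5/6)/\Gamma(1/3)$. Hence $\nu_c-G'(-s)\sim\gamma s^{1/6}$.

Inverting these two relations and integrating $\Phi'=-\mu_\nu$ gives (2.12). This completes the proofs of Theorems 2 and 3.

*Remarks.*

1. Formula (5.8) is the equation of state of an ideal Bose gas in three dimensions. The $d=4$ model, by the determinant formula of [1], is an ideal Fermi gas.

2. The planar term $E$ dominates (2.9) and (2.10) exactly when $\lambda\gg N^{-3/2}$ for $d=6$, and when $\lambda\gg N^{-14/11}$ for $d=10$.

3. The trivial sector of the polarized IKKT model with mass $\Omega$ is the case $\epsilon_\alpha=1$, $\lambda=3\Omega^4/2^{13}$ of (2.2), up to a factor independent of $\Omega$; see (1.6)–(1.8) of [7]. The range quoted in [8] for its classical saddle point is $N^{1/4}\ll\Omega^2N\ll N^{3/2}$. Theorem 2 shows that this saddle point gives the leading free energy and second moment only for $\Omega^2N\gg N^{4/11}$. For $\Omega^2N\ll N^{4/11}$ both come from the cloud. The condensation takes place within this one sector, and is distinct from the first-order transition between sectors reported in [8].

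## 6. Conclusions

We have extended the strong coupling asymptotics of [1] to the theories with eight and sixteen supercharges, for all positive values of the regulators. The proofs do not rely on an exchange of the planar and strong coupling limits. For $d=6$ and $N\sqrt\lambda\ge\nu_c$ the result reads

$$\log Z_N\simeq\Big(\frac1{\epsilon_1}+\frac1{\epsilon_2}\Big)\frac{\zeta(5/2)}{2\sqrt{\pi\lambda}}-\frac43\sqrt{\epsilon_1\epsilon_2\lambda}\ N^{3/2},$$

with an error which is small compared with the larger term. For $d=10$ the droplet term is of order $N^{7/5}\lambda^{3/5}$. Both models condense at $N\sqrt\lambda=\nu_c$, through transitions of third and seventh order respectively.

Some questions remain open. We have not found the $d=10$ pressure in closed form away from $\mu=0$, so in that case $\nu_c$ and $G(0)$ are given only as integrals of $P$. Nor have we found analogues, for $d=6,10$, of the KP equation or of the elliptic solution at finite 't Hooft coupling.

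## Appendix A. Estimates on the pair potential

*Proof of Lemma A.* We may assume $M\ge1$. If $x_i<b\le x_j$, then

$$1+(x_i-x_j)^2\ge\tfrac12(1+|x_i-b|)(1+|x_j-b|).$$

The sum is therefore at most $2S(b)S'(b)$, where $S(b)=\sum_i(1+|x_i-b|)^{-1}$ and $S'(b)$ is the same sum over the marked points. The average of $S/N+S'/M$ over the $h$ integers is at most $4(1+\log h)/h$. Choose $b$ at which this quantity does not exceed its average. ∎

*Proof of Lemma B.* We use Onsager's device of smearing the charges. Let $K_\delta$ be the integral (2.1) with an extra factor $e^{-\delta k}$, so that

$$K_\delta(x)=-\sum_A(-1)^{|A|}\log\big(x^2+(\epsilon_A+\delta)^2\big).$$

For $0<\delta\le2$,

$$K(x)\ge K_\delta(x)-\frac{C\delta}{1+x^2},\qquad K_\delta(0)\le2\log(1/\delta)+C.$$

Let $N_n$ be the number of points in the $n$-th cell, and put $\delta_i=1/N_n$ for $x_i$ in that cell. Then

$$\sum_{i,j}K_{\delta_i+\delta_j}(x_i-x_j)=2\int_0^\infty\frac{m(k)}k\Big|\sum_je^{ikx_j-\delta_jk}\Big|^2dk\ge0.$$

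The $\delta_i$ add up to one in each occupied cell, so $\sum_i\delta_i/(1+(x_i-x_j)^2)\le C$ for every $j$. Combining these facts,

$$\sum_{i<j}K(x_i-x_j)\ge-\sum_nN_n\log N_n-CN.$$

Hence $w\le C^N\prod_nN_n^{N_n}$, and

$$\sum_NZ_N[V;I]\le\prod_n\sum_{M\ge0}\frac{M^M}{M!}(Cy_n)^M\le\prod_n\frac1{1-eCy_n}.$$

This proves the claim when all $y_n\le1/(2eC)$. ∎

## Appendix B. The droplet

We prove (5.5) by transporting the circular unitary ensemble onto the droplet. Let $X:(0,1)\to(-a,a)$ be the inverse of the distribution function of $\rho/N$. Put $J(x)=-\frac12K(x)-\log|x|$. Then $J(0)=\log\kappa$, and

$$J(0)-J(x)=\int_0^\infty\frac{1-m(k)}k\,(1-\cos kx)\,dk\ge0.$$

Let $t_1,\dots,t_M\in(0,1)$ have the density $\frac1{M!}\prod_{i<j}4\sin^2\pi(t_i-t_j)$. The substitution $x_i=X(t_i)$ gives

$$Z_M[\lambda x^2;[-a,a]]=\mathbb E\exp\Big(\sum_{i,j}\mathcal H(t_i,t_j)-\lambda\sum_iX(t_i)^2\Big),$$

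$$\mathcal H(t,t')=\log\frac{|X(t)-X(t')|}{2|\sin\pi(t-t')|}+J\big(X(t)-X(t')\big).$$

The diagonal terms account for the Jacobian and for the factor $(\kappa/2\pi)^M$.

The pair correlation function of the $t_i$ is $M^2-s_M(t-t')^2$, with $s_M(t)=\sin\pi Mt/\sin\pi t$ and $\int_0^1s_M^2=M$. By Jensen's inequality,

$$\log Z_M\ge M^2\iint\mathcal H-M\lambda\int X^2+\iint s_M(t-t')^2\Big[\frac{\mathcal H(t,t)+\mathcal H(t',t')}2-\mathcal H(t,t')\Big].$$

We have $\int_0^1\log(2\sin\pi t)\,dt=0$ and $m(k)\le\Pi k^r$. Hence

$$0\le-N^2\iint\mathcal H=\int_0^\infty\frac{m(k)}k|\hat\rho(k)|^2dk\le E_{\rm int}.$$

By (5.4), the first two terms add up to at least $-E$.

Since $J\le J(0)$, the bracket in the last term is at least

$$\Delta(t,t')=\log\frac{\sqrt{X'(t)X'(t')}\,|t-t'|}{|X(t)-X(t')|}+\log\frac{|\sin\pi(t-t')|}{\pi|t-t'|}.$$

This function does not depend on $a$. With $d(t)=\min(t,1-t)$, the form of $\rho$ gives

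$$X'/a\asymp d(t)^{-(r+1)/(r+3)},\qquad|X''/X'|\le C/d(t).$$

Therefore $|\Delta|\le C|t-t'|/d(t)$ when $|t-t'|\le d(t)/2$, and $|\Delta|\le C(1+|\log d(t)|+|\log d(t')|)$ everywhere. For $0<y\le1/2$, use the first bound where $d(t)\ge2y$ and the second elsewhere:

$$\int_0^1|\Delta(t,\,t+y\bmod1)|\,dt\le Cy\,(1+|\log y|).$$

Finally $s_M(y)^2\le\min(M^2,y^{-2})$. So the last term is at least $-C\log^2N$, which proves (5.5). ∎

## References

[1] V. Kazakov, I. Kostov, N. Nekrasov, *D-particles, matrix integrals and KP hierarchy*, hep-th/9810035.

[2] G. Moore, N. Nekrasov, S. Shatashvili, *D-particle bound states and generalized instantons*, hep-th/9803265.

[3] J. Hoppe, *Quantum theory of a massless relativistic surface and a two-dimensional bound state problem*, Elementary Particle Research Journal (Kyoto) 80 (1989).

[4] G. Borot, A. Guionnet, K. Kozlowski, *Large-N asymptotic expansion for mean field models with Coulomb gas interaction*, arXiv:1312.6664.

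[5] E. Vescovi, K. Zarembo, *Loop equations for generalised eigenvalue models*, arXiv:2402.13835.

[6] A. Grassi, M. Mariño, *M-theoretic matrix models*, arXiv:1403.4276.

[7] S. Komatsu, A. Martina, J. Penedones, A. Vuignier, X. Zhao, *Einstein gravity from a matrix integral – Part II*, arXiv:2411.18678.

[8] S. Hartnoll, J. Liu, *Statistical physics of the polarised IKKT matrix model*, arXiv:2504.06481.

[9] A. Najafian, M. Van Raamsdonk, A. Vilar López, *Compact holography via polarized IKKT*, arXiv:2611.03807.

[10] Y. Asano, G. Ishiki, S. Shimasaki, S. Terashima, *Spherical transverse M5-branes in matrix theory*, arXiv:1701.07140.

[11] N. Nekrasov, S. Shatashvili, *Quantization of integrable systems and four dimensional gauge theories*, arXiv:0908.4052.

[12] S. Murthy, *Unitary matrix models, free fermion ensembles, and the giant graviton expansion*, arXiv:2202.06897.

[13] J. Geronimo, K. Case, J. Math. Phys. 20 (1979) 299; A. Borodin, A. Okounkov, Integral Equations Operator Theory 37 (2000) 386; E. Basor, H. Widom, ibid. 397.

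[14] J. He, M. Wheeler, *Periodic q-Whittaker and Hall–Littlewood processes*, arXiv:2310.03527.

[15] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[16] P. Ferrari, H. Spohn, *Constrained Brownian motion: fluctuations away from circular and parabolic barriers*, Ann. Probab. 33 (2005) 1302.

[17] A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973) 335.
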